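\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center} \large \bf
Stability threshold for non-singular solutions in multidimensional
model with phantom fields and exponential potential
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study cosmological solutions of $D$-dimensional gravity with ordinary
scalar fields $\vec\varphi$, phantom fields $\vec\psi$ and potential
$\Lambda\exp(2\vec\lambda\vec\varphi)$ on a product of closed Ricci-flat
spaces. We determine which of the exact solutions of Alimi, Ivashchuk and
Melnikov are causally geodesically complete, and show that the stability
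of this property changes at $\lambda_*^2=D/(2(D-2))$. For
$\vec\lambda^2<\lambda_*^2$ the bouncing solutions with two power-law
ends stay complete and isotropize in both time directions under all small
perturbations, with no symmetry assumed. Here the factors are arbitrary
if $\vec\lambda^2<1/(D-2)$, and otherwise carry parallel spinors. For
$\vec\lambda^2\geq\lambda_*^2$, if one factor is a circle, an arbitrarily
weak phantom wave makes every solution of the family singular. For one
ordinary scalar field the proof gives future stability of the expansion
law $\tau^\nu$ for all $\nu>2/D$. In $D=4$ this adds $\nu=1$ and
$1/2<\nu\leq 2/3$ to the known range.
\end{abstract}

\newpage

\section{Introduction}

Exponential potentials are a standard source of power-law expansion in
multidimensional cosmology, and a phantom field can replace the initial
singularity by a bounce. Alimi, Ivashchuk and Melnikov \cite{AIM} combined
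the two. Among the exact solutions of \cite{IMS} they selected those for
which the synchronous time $\tau$ covers the whole real line, and they
gave a necessary condition on the scalar charges. Their criterion tests
only comoving observers, and their fields depend only on time. It does not
say whether the singularity returns under a small inhomogeneous
perturbation.

That question leads to the nonlinear stability of the law
$a\sim\tau^\nu$. For one ordinary scalar field, future stability for
$\nu>1$ was proved by Ringstr\"om \cite{R1}, after Heinzle and Rendall
\cite{HR} had treated a discrete set of exponents. The closest result to
ours is due to Bernhardt \cite{B}. It covers $2/3<\nu<1$ on the
three-torus and leaves open both $\nu=1$ and $\nu\leq2/3$. With a
polytropic fluid instead of the scalar field, the rate $\nu=2/3$ was
reached in \cite{BFW}. Exact inhomogeneous solutions that fail to
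isotropize appear in \cite{IO}.

We work with the model of \cite{AIM},
\begin{equation}\label{action}
 S=\int d^Dz\sqrt{|g|}\,\{R[g]-(\partial\vec\varphi)^2
   +(\partial\vec\psi)^2-2V\},\qquad
 V=\Lambda e^{2\vec\lambda\vec\varphi},
\end{equation}
in the cosmological case
\begin{equation}
 D\geq3,\qquad \Lambda>0,\qquad 0<\vec\lambda^2<\frac{D-1}{D-2}.
\end{equation}
Space is a product $\Sigma=M_1\times\dots\times M_n$ of closed connected
Riemannian Ricci-flat manifolds $(M_i,g^i)$ of dimensions $d_i$.

We call a solution {\it non-singular} if all its timelike and null
geodesics are complete. We call it {\it stably non-singular} if every
solution of the constraint equations in some $C^\infty$ neighbourhood of
its Cauchy data has a non-singular maximal globally hyperbolic
development. By Cauchy stability \cite{R2} the choice of slice does not
matter. We show that the critical coupling for this property is
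\begin{equation}\label{crit}
 \lambda_*^2=\frac{D}{2(D-2)},\qquad\mbox{that is,}\qquad
 \nu=\frac{1}{(D-2)\lambda_*^2}=\frac2D .
\end{equation}
This value is suggested by a familiar estimate, which the proofs do not
use: short waves gravitate like radiation, with density $a^{-D}$, while
the background density is $\tau^{-2}$.

In Section 2 we find the complete solutions in the exact family. In
Section 3 we prove stability below the value (\ref{crit}). In Section 4 we
prove instability at and above it, and classify the stably non-singular
solutions on a torus.

\section{Complete solutions on product of Ricci-flat spaces}

Put
\begin{equation}
 d=D-1,\qquad \ve=(d-1)\vec\lambda^2=1/\nu\in(0,d),\qquad \mu=d-\ve ,
\end{equation}
so that (\ref{crit}) means $\ve=D/2$. Let
$\sigma=\vec\lambda\vec\varphi+{\rm const}$, with the constant fixed by
$U\equiv2V/(d-1)=\mu e^{2\sigma}$. Let $\chi$ consist of $\vec\psi$ and
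the part of $\vec\varphi$ orthogonal to $\vec\lambda$. The product
$\chi\cdot\chi$ is negative on the former and positive on the latter. The
field equations are
\begin{equation}\label{field}
\begin{gathered}
 R_{MN}=\frac{d-1}{\ve}\,\partial_M\sigma\,\partial_N\sigma
   +\partial_M\chi\cdot\partial_N\chi+Ug_{MN},\\
 \Box\sigma=\ve U,\qquad \Box\chi=0 .
\end{gathered}
\end{equation}

In harmonic time $u$ the solutions of \cite{IMS,AIM} read
\begin{equation}\label{sol}
\begin{gathered}
 g=-v^2du^2+\sum_i a_i^2g^i,\qquad
 a_i=A_if^{-1/\mu}e^{c^iu},\qquad v=\prod_i a_i^{d_i},\\
 \vec\varphi=\frac{d-1}{\mu}\vec\lambda\ln f+\vec c_\varphi u+{\rm const},
 \qquad \vec\psi=\vec c_\psi u+{\rm const},
\end{gathered}
\end{equation}
where the constants are normalized so that $e^\sigma=1/(\mu fv)$. The
function $f$ equals $\sinh(\sqrt Cu)/\sqrt C$, $u$ or
$\sin(\sqrt{|C|}u)/\sqrt{|C|}$ for $C>0$, $C=0$ or $C<0$. The range of $u$
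is $(0,\infty)$ for $C\geq0$ and $(0,\pi/\sqrt{|C|})$ for $C<0$. The
constraints are
\begin{equation}\label{con}
\begin{gathered}
 c^0\equiv\sum_i d_ic^i=-\vec\lambda\vec c_\varphi,\\
 \frac{d-1}{\mu}\,C=\vec c_\varphi^{\;2}-\vec c_\psi^{\;2}
   +\sum_i d_i(c^i)^2-(c^0)^2 .
\end{gathered}
\end{equation}
The end $u\to0$ is the future, where $a_i\sim\tau^\nu$.

\head{Theorem 1.} {\it The solution (\ref{sol}) is non-singular if and
only if either $C<0$, or $C\geq0$ and
\begin{equation}\label{compl}
 c^0+\min_i c^i\geq D\sqrt C/\mu ,
\end{equation}
with strict inequality when $C=0$.}

\medskip
Indeed, along a causal geodesic with affine parameter $s$ we have
$(d\tau/ds)^2=m^2+\sum p_i^2/a_i^2$, with constant $m$ and $p_i$. So all
causal geodesics are complete exactly when
$\int\min(1,a_1,\dots,a_n)\,v\,du$ diverges at both ends. At a zero of $f$
it diverges, because $a_i\to\infty$, $v\sim f^{-d/\mu}$ and $d>\mu$. This
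settles $C<0$.

For $C>0$ and $u\to\infty$ we have $a_i\sim e^{\alpha_iu}$ and
$v\sim e^{\alpha_0u}$, where
\begin{equation}\label{alpha}
 \alpha_i=c^i-\sqrt C/\mu,\qquad
 \alpha_0=\sum_i d_i\alpha_i=c^0-d\sqrt C/\mu .
\end{equation}
Divergence means $\alpha_0\geq0$ and $\alpha_0+\min\alpha_i\geq0$. The
second condition implies the first, since $\min\alpha_i\leq\alpha_0/d$,
and it is (\ref{compl}). For $C=0$ the functions $v$ and $a_iv$ contain
the integrable factors $u^{-d/\mu}$ and $u^{-D/\mu}$, so the inequality
must be strict. This proves the theorem.

The solutions selected in \cite{AIM} form three classes: $(B)$, where
$C<0$; $(A_+)$, where $C\geq0$ and $\alpha_0>0$; and $(A_0)$, where $C>0$
and $\alpha_0=0$. By (\ref{con}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{charge}
 \vec c_\psi^{\;2}\geq(d-1)\Big[\frac{\mu(c^0)^2}{d\ve}-\frac C\mu\Big].
\end{equation}
The right side is positive in all three classes. Hence
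$\vec c_\psi\neq0$ there, and all values of $C$ and $c^i$ in these classes
are realized by some $\vec c_\psi$. By Theorem 1, every anisotropic
solution of class $(A_0)$ is singular. So is every solution of class
$(A_+)$ with some $\alpha_i<-\alpha_0$.

\section{Non-singular solutions without symmetry}

Here we allow all fields to depend on all coordinates.

\head{Theorem 2.} {\it Let $\vec\lambda^2<\lambda_*^2$. If
$\vec\lambda^2\geq1/(D-2)$, assume that each $(M_i,g^i)$ is spin and has a
non-zero parallel spinor. Then every solution (\ref{sol}) with $C<0$ is
stably non-singular.

Each end of a nearby solution is foliated by Cauchy hypersurfaces
$t={\rm const}$, $t\to\infty$, with lapse comparable to $e^{\ve t}$. The
induced metric multiplied by $e^{-2t}$ converges, and the limit is
Ricci-flat if $\ve\geq1$. The ratio of shear to mean curvature is
$O(e^{-\kappa t})$ for some $\kappa>0$.

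For any $C$, with or without phantom fields, nearby solutions are causally
geodesically complete to the future and have these asymptotics there.}

\medskip
The spinor assumption holds for flat tori and for manifolds with holonomy
$SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$.

The proof uses a nonlinear version of the gauge introduced for linear
perturbations by Iliopoulos, Tomaras, Tsamis and Woodard \cite{ITTW}. In
this gauge all components have the same friction coefficient, which is not
the case in \cite{B}. As in \cite{B}, the zero modes of the lapse and
shift are estimated from the gauge condition. The corrected energy follows
\cite{CBM}, and the moving reference metric follows the idea of the shadow
gauge of \cite{AM}.

\head{Reference metrics.}
As $u\to0$, the metric $e^{2\sigma/\ve}\sum a_i^2g^i$ tends to a
Ricci-flat product metric $\gamma_*$. For a Ricci-flat metric $\gamma$
with connection $\nabla$, put $L=-\nabla^a\nabla_a$ on functions and
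one-forms, and
\[
 (Lh)_{jk}=-\nabla^a\nabla_ah_{jk}-2R_{jakb}h^{ab}
\]
on symmetric tensors. The indices $a,b,j,k$ refer to $\Sigma$.

Let $\ve\geq1$. Then $\gamma_*$ has a parallel spinor, and we use two
known facts about such metrics. First, $L\geq0$ \cite{DWW}. Second, all
infinitesimal Ricci-flat deformations are integrable and the premoduli
space is smooth \cite{AKWW}. Thus there is a smooth finite-dimensional
family $\gamma_p$ of Ricci-flat metrics, $\gamma_0=\gamma_*$, whose
derivatives $\partial_I\gamma_p$ at $p=0$ form a basis of $\ker L$. Every
Ricci-flat metric near $\gamma_*$ is isometric to some $\gamma_p$ with $p$
small.

Let $\mathcal Bh={\rm div}\,h-\frac12\nabla{\rm tr}\,h$. This operator
commutes with $L$, and its image is orthogonal to parallel forms. So
$\mathcal B$ vanishes on $\ker L$. For each $p$ solve
$\nabla^a\nabla_aY_I=\mathcal B\,\partial_I\gamma_p$, with $Y_I$
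orthogonal to parallel fields. The solution is smooth in $p$, because the
parallel fields have constant dimension $b_1(\Sigma)$. The tensor
$e_I=\partial_I\gamma_p-\mathcal L_{Y_I}\gamma_p$ solves the linearized
Ricci equation and $\mathcal Be_I=0$, hence $Le_I=0$. By continuity of the
eigenvalues, for small $p$ the $e_I$ form a basis of $\ker L$, and $L$ has
a uniform positive lower bound on $(\ker L)^\perp$. The same bound holds
on functions and one-forms.

Given a curve $p(t)$, define diffeomorphisms $\phi(t)$ and the reference
metric by
\begin{equation}\label{ref}
 \dot\phi=-\dot p^IY_I\circ\phi,\qquad \gamma(t)=\phi^*\gamma_p ,
\end{equation}
where a dot is $\partial_t$. If $\Gamma$ denotes the Christoffel symbols
of $\gamma$, then
\begin{equation}\label{hor}
 \dot\gamma=\dot p^I\phi^*e_I\in\ker L,\qquad
 \gamma^{ab}\dot\Gamma^k_{ab}=(\mathcal B\dot\gamma)^k=0 .
\end{equation}
Let $\Pi$ be the $L^2(\gamma)$-orthogonal projection onto $\ker L$.

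For $\ve<1$ we simply put $\gamma=\gamma_*$, $p=0$ and $\Pi=0$.

\head{The gauge.}
Set
\begin{equation}
\begin{gathered}
 g=e^{2t}G,\qquad \sigma=s-\ve t,\qquad \omega=e^{(\ve-1)t},\qquad
 d\eta=\omega\,dt,\\
 z_M=e^{2s}G_{0M}+\delta^0_M,\qquad z^0=G^{0M}z_M=G^{00}+e^{2s} .
\end{gathered}
\end{equation}
The index $0$ refers to $\eta$. The pure power-law solution has
$G=-d\eta^2+\gamma_*$, $s=0$ and $z=0$. Let $\hn$ be the spacetime
connection whose only non-zero symbols are $\Gamma^k_{ab}(t)$. We impose
\begin{equation}\label{gauge}
 \omega W_M=(d-1)z_M,\qquad
 W_M\equiv G^{PQ}\big(\hn_PG_{QM}-\tfrac12\hn_MG_{PQ}\big).
\end{equation}
As a vector field, $W=(d-1)({\rm grad}_G\,t+Z)$ with
$Z=\omega^{-1}e^{2s}\partial_\eta$. On functions the operator
$-\omega^2e^{2t}\Box$ then equals
\begin{equation}
 \cP=-\omega^2G^{PQ}\hn_P\hn_Q+(d-1)e^{2s}\partial_t ,
\end{equation}
and $\cP t=(\ve-1)G^{00}+(d-1)e^{2s}$.

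Let $\mathcal Q$ stand for any quadratic form in $\omega\hn(G,s,\chi)$
with coefficients smooth in $(G,s)$. We use the identities
\begin{align*}
 {\rm Ric}[g]&={\rm Ric}[G]-(d-1)({\rm Hess}_G\,t-dt^2)
   +\omega^{-2}(\cP t)G,\\
 2R_{MN}[G]&=-G^{PQ}\hn_P\hn_QG_{MN}+(\mathcal L_WG)_{MN}
   +2G_{P(M}S^P_{N)}+\omega^{-2}\mathcal Q,\\
 \omega^2(\mathcal L_ZG)_{MN}&=e^{2s}\big[\dot G_{MN}
   +4\omega G_{0(M}\partial_{N)}s+2(1-\ve)G_{0(M}\delta^0_{N)}\big].
\end{align*}
The second is the usual wave-gauge formula, written in normal coordinates
of $\hn$. In it $S^P_N=G^{AB}\hat R^P{}_{BNA}$, whose non-zero components
are
\begin{equation}\label{S}
 S^k_0=\omega^{-1}G^{ab}\dot\Gamma^k_{ab},\qquad
 S^k_j=G^{ab}R^k{}_{bja}[\gamma]-\omega^{-1}G^{0b}\dot\Gamma^k_{jb}.
\end{equation}
The Hessian of $t$ cancels against $\mathcal L_WG$, and (\ref{field})
becomes
\begin{equation}\label{red}
\begin{gathered}
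 \cP G_{MN}+2\omega^2G_{P(M}S^P_{N)}
  +2(1-\ve)\big[(d-1)z_{(M}\delta^0_{N)}-z^0G_{MN}\big]\\
  =-4(d-1)\,\omega\,z_{(M}\partial_{N)}s+\mathcal Q,\\
 \cP s+\ve(1-\ve)z^0=0,\qquad \cP\chi=0 .
\end{gathered}
\end{equation}
The signs of the kinetic terms of $\chi$ enter only through $\mathcal Q$.

Put $\rho=d-2+\ve>0$. We take as unknowns $\Phi=(z_0,\zeta,r,h,\chi)$,
where
\begin{equation}\label{var}
 \zeta=z_a\,dx^a,\qquad r=s+\frac{\ve z_0}{2\rho},\qquad
 H_{ab}\equiv e^{-z_0/\rho}G_{ab}=\gamma_{ab}+h_{ab}.
\end{equation}
For $\ve\geq1$ the curve $p(t)$ is fixed by the condition $\Pi h=0$.
Differentiating $(h,\phi^*e_I)=0$, where $(\cdot,\cdot)$ is the $L^2$
product, gives
\begin{equation}\label{pdot}
 \big[(e_I,e_J)+O(\|h\|_{L^2})\big]\dot p^J=(\dot H,\phi^*e_I).
\end{equation}

Thus (\ref{red}) is a quasilinear wave system coupled to the ordinary
differential equations (\ref{ref}) and (\ref{pdot}). The latter depend
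smoothly on $(H,\dot H)\in L^2$. In turn, $p$, $\dot p$ and $\phi$ enter
(\ref{red}) only through lower-order coefficients that are smooth on
$\Sigma$. No derivative is lost, so the usual iteration \cite{R2} gives a
smooth local solution. It continues as long as the norms used below stay
small.

Condition (\ref{gauge}) propagates in the standard way. Its defect solves
a linear homogeneous wave equation, by the Bianchi identity. We make the
defect vanish initially by the choice of $\dot G_{0M}$, and its time
derivative then vanishes by the constraints.

\head{The main estimate.}
Fix an even $l>d/2+2$, and let $\|\cdot\|_l$ be the $H^l$ norm of
$\gamma(t)$. Write $\bar\Phi=\Pi\Phi$, $\Phi^\perp=\Phi-\bar\Phi$ and
\begin{equation}
 \cE=\|\dot\Phi\|_l+\omega\|\Phi^\perp\|_{l+1}+\omega\|\bar\zeta\|_0
     +\|z\|_l+|\dot p| .
\end{equation}

\head{Lemma.} {\it There are $\delta_0,\kappa>0$ and $t_*$ with the
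following property. If $t_0\geq t_*$ and
$\|\Phi\|_l+|p|+\cE\leq\delta_0$ at $t_0$, then the solution exists for
all $t\geq t_0$, and $\cE(t)\lesssim\cE(t_0)e^{-\kappa(t-t_0)}$.}

\medskip
To prove it we work on an interval where
\begin{equation}\label{boot}
 \|\Phi\|_l+|p|+\cE\leq\delta ,
\end{equation}
with $\delta$ small. We choose $t_*$ so that $\omega\leq\delta$ if
$\ve<1$, and $\omega\geq1/\delta$ if $\ve>1$. The symbol $O(x)$ denotes a
term with $H^l$ norm $\lesssim x$. Implied constants do not depend on $t$,
$t_0$ or $\delta$, since $\gamma(t)$ is isometric to a member of a compact
family.

Since $\bar h=0$, the field $\bar\Phi$ is parallel. Let $(G_c,s_c)$ be the
parallel fields obtained from $(G,s)$ by keeping only $\bar z_0$ and
$\bar r$. The Sobolev product and composition estimates give
\begin{equation}\label{Gc}
 \omega\|(G-G_c,\,s-s_c)\|_{l+1}+\|\omega\hn(G,s,\chi)\|_l\lesssim\cE .
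\end{equation}
So the right side of the first equation in (\ref{red}) is $O(\cE^2)$.

Next, $G^{0a}$ is of order $\zeta$, and
$G^{ab}=e^{-z_0/\rho}(\gamma^{ab}-h^{ab})$ up to terms quadratic in
$(h,\zeta)$. Both $\omega h$ and $\omega\zeta$ are $O(\cE)$. From
(\ref{hor}), (\ref{S}) and ${\rm Ric}[\gamma]=0$ we get
\begin{equation}
 2\omega^2G_{P(j}S^P_{k)}=-2\omega^2R_{jakb}h^{ab}+O(\cE^2),
\end{equation}
and the other components of this term are $O(\cE^2)$. As $z^0=-z_0$ to
first order, (\ref{red}) gives, up to $O(\delta\cE)$,
\begin{gather*}
 \cP G_{00}=-2(1-\ve)(d-2)z_0,\qquad \cP G_{0a}=-(1-\ve)(d-1)z_a,\\
 \cP G_{jk}=2\omega^2R_{jakb}h^{ab}-2(1-\ve)z_0\gamma_{jk},\qquad
 \cP s=\ve(1-\ve)z_0 .
\end{gather*}
The variables (\ref{var}) diagonalize this system, and the change of
variables adds only terms of type $\mathcal Q$.

We divide by $-G^{00}$ and define $A(t)$, $B$ and $b$ by
\[
 -\frac{G_c^{ab}}{G_c^{00}}=A\gamma^{ab},\qquad
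 -\frac{G^{ab}}{G^{00}}=A\gamma^{ab}+B^{ab},\qquad
 b^a=-\frac{2G^{0a}}{G^{00}} .
\]
The curvature term in the equation for $h$ acquires the factor
$-e^{-z_0/\rho}/G^{00}=A+O(\cE/\omega)$. The terms
$\omega b\nabla\dot\gamma$ and $\omega b\,\dot\Gamma\Phi$ are $O(\cE^2)$.
We arrive at
\begin{equation}\label{wave}
\begin{split}
 \ddot\Phi+\mu\dot\Phi+A\omega^2L\Phi+m\Phi+\{\ddot\gamma+\mu\dot\gamma\}
 \qquad\qquad\\
 =\omega b^a\nabla_a\dot\Phi+\omega^2B^{ab}\nabla_a\nabla_b\Phi^\perp
  +O(\delta\cE).
\end{split}
\end{equation}
The term in braces occurs only for $h$. The constants $m$ are
\begin{equation}
 m_{z_0}=2(1-\ve)\rho,\qquad m_\zeta=(1-\ve)(d-1),\qquad
 m_r=m_h=m_\chi=0 ,
\end{equation}
and the coefficients obey
\begin{equation}\label{coef}
\begin{gathered}
 |A-1|+\|B\|_l+\|b\|_l\lesssim\delta,\\
 |\dot A|+\|\dot B\|_l+\omega\|B\|_{l+1}+\omega\|b\|_{l+1}\lesssim\cE .
\end{gathered}
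\end{equation}
In particular, the right side of (\ref{wave}) has $L^2$ norm
$\lesssim\delta\cE$.

\head{Zero modes.}
This step is needed only for $\ve\geq1$. The projection $\Pi$ has a smooth
kernel. As maps from $L^2$ to any Sobolev space, $\Pi$, $\dot\Pi$ and
$\ddot\Pi$ have norms $\lesssim1$, $|\dot p|$ and $|\ddot p|+|\dot p|^2$.
From $\Pi h=0$ we have $\Pi\dot h=-\dot\Pi h$ and
$\Pi\ddot h=-2\dot\Pi\dot h-\ddot\Pi h$. By (\ref{hor}),
\[
 \ddot\gamma+\mu\dot\gamma=(\ddot p+\mu\dot p)^I\phi^*e_I+O(\cE^2).
\]
Projecting the equation for $h$ therefore gives
$|\ddot p+\mu\dot p|\lesssim\delta(\cE+|\ddot p|)$. Hence
$|\ddot p|\lesssim\cE$, and the braces in (\ref{wave}) are
$O(\delta\cE)$. Projecting also the equations for $r$ and $\chi$, we
obtain
\begin{equation}\label{zero1}
 (\partial_t^2+\mu\partial_t)(p,\bar r,\bar\chi)=O(\delta\cE).
\end{equation}

For $\bar z$ we use (\ref{gauge}), whose components are
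\begin{align*}
 (d-1)z_0&=\tfrac12G^{00}\dot G_{00}-\tfrac12G^{ab}\dot G_{ab}
   +\omega G^{aQ}\hn_aG_{Q0},\\
 (d-1)z_j&=G^{00}\dot G_{0j}+G^{0b}\dot G_{bj}
   +\omega G^{aQ}\hn_aG_{Qj}-\tfrac12\omega G^{PQ}\hn_jG_{PQ}.
\end{align*}
By (\ref{Gc}), replacing $G^{PQ}$ by $G_c^{PQ}$ costs $O(\cE^2/\omega)$.
The spatial derivatives then become divergences, which $\Pi$ annihilates.

In the first equation we have, up to $O(\delta\cE)$,
\[
 \dot G_{00}=(1-\ve/\rho)\dot z_0+2\dot r,\qquad
 \gamma^{ab}\dot G_{ab}=(d/\rho)\dot z_0+{\rm tr}\,\dot\gamma
   +{\rm tr}\,\dot h .
\]
The mean of ${\rm tr}\,\dot h$ is $O(\delta\cE)$, because
$\gamma\in\ker L$. In the second equation
$G_c^{00}\dot G_{0j}=-\dot z_j/(1-\bar z_0)+O(\cE^2/\omega)$. The terms
$\bar z_0\bar\zeta$ and $\dot\Pi\zeta$ are also $O(\cE^2/\omega)$. Thus
\begin{equation}\label{zero2}
 (\partial_t+\rho)\bar z_0=O(|\dot{\bar r}|+|\dot p|+\delta\cE),\qquad
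 (\partial_t+\mu)(\omega\bar\zeta)=O(\cE^2).
\end{equation}

Put
$E_0=|\dot p|^2+|\dot{\bar r}|^2+|\dot{\bar\chi}|^2
+\|\omega\bar\zeta\|_0^2+k_0\bar z_0^2$, with a small fixed $k_0>0$. By
(\ref{zero1}) and (\ref{zero2}), for some $\kappa_0>0$,
\begin{equation}\label{E0}
 \dot E_0\leq-\kappa_0E_0+O(\delta\cE^2),\qquad
 \|\partial_t\bar z\|_l\lesssim\sqrt{E_0}+\delta\cE .
\end{equation}
For $\ve<1$ we put $E_0=0$.

\head{Non-zero modes.}
Let $L_+=L$ for $\ve\geq1$. For $\ve<1$ let $L_+=L+{\rm const}\geq1$;
this changes (\ref{wave}) by a multiple of $\omega^2\Phi=O(\delta\cE)$.
By the bounds on $\dot\Pi$ and $\ddot\Pi$, the field $\Phi^\perp$
satisfies (\ref{wave}) without the braces. For each component put
$\Psi=L_+^{l/2}\Phi^\perp$. Then
\begin{equation}\label{Psi}
 \ddot\Psi+\mu\dot\Psi+A\omega^2L_+\Psi+m\Psi
 =\omega b^a\nabla_a\dot\Psi+\omega^2\nabla_a(B^{ab}\nabla_b\Psi)+F,
\end{equation}
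with $\|F\|_0\lesssim\delta\cE$. Indeed, the commutators with time
derivatives are bounded by
$|\dot p|\cE+(|\dot p|+|\ddot p|)\|\Phi\|_l$. Since the principal symbols
are scalar, the remaining terms are bounded by
\[
 \omega\|b\|_l\,\|\partial_t\Phi^\perp\|_l
 +\omega\|B\|_l\;\omega\|\Phi^\perp\|_{l+1}\lesssim\cE^2 .
\]

For a constant $\theta\geq0$ define
\begin{gather*}
 \mathcal V=\omega^2\big[A(L_+\Psi,\Psi)
   +(B^{ab}\nabla_a\Psi,\nabla_b\Psi)\big]\simeq\omega^2\|\Psi\|_1^2,\\
 E[\Psi]=\|\dot\Psi\|_0^2+\mathcal V+2\theta(\Psi,\dot\Psi)
   +(m+\theta\mu)\|\Psi\|_0^2 .
\end{gather*}
We take $\theta=0$ if $\ve<1$ and $m=0$, and $\theta=(d-1)/2$ otherwise.
Whenever $\theta\neq0$ we have $\|\Psi\|_0\lesssim\cE$. Integration by
parts in (\ref{Psi}), together with (\ref{coef}), gives
\begin{equation}\label{Edot}
 \dot E[\Psi]=-2(\mu-\theta)\|\dot\Psi\|_0^2-2(\theta+1-\ve)\mathcal V
   -2\theta m\|\Psi\|_0^2+O(\delta\cE^2).
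\end{equation}
For $\theta=0$ the coefficients $\mu$ and $1-\ve$ are positive. For
$\theta=(d-1)/2$,
\begin{equation}
 \mu-\theta=\theta+1-\ve=D/2-\ve>0 .
\end{equation}
This is where the assumption $\vec\lambda^2<\lambda_*^2$ enters. Since
$0<\theta<\mu$, the form $\dot\Psi^2+2\theta\Psi\dot\Psi+\theta\mu\Psi^2$
is also positive definite.

It remains to treat the terms with $\|\Psi\|_0^2$ when $\theta\neq0$. If
$\ve<1$, then $m>0$ and they have the right sign. If $\ve=1$, then $m=0$
and $\|\Psi\|_0^2\lesssim\mathcal V$. If $\ve>1$, then
$\|\Psi\|_0^2\lesssim\delta^2\mathcal V$, so a negative $m$ is harmless.

By (\ref{E0}), (\ref{Edot}) and elliptic regularity, the sum
$E=E_0+\sum E[\Psi]$ is comparable to $\cE^2$. For small $\delta$ it obeys
$\dot E\leq-2\kappa E$, with $\kappa>0$ independent of $\delta$. So $\cE$
decays as claimed. Integrating $\dot\Phi$ and $\dot p$ gives
$\|\Phi\|_l+|p|\lesssim\delta_0$. For $\delta_0\ll\delta$ this improves
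(\ref{boot}), and the lemma follows.

\head{Asymptotics and completeness.}
By the lemma, $\Phi$, $p$ and $\phi$ converge and $z\to0$. If $\ve\geq1$,
then also $h\to0$. So $G_{ab}$ converges, to a Ricci-flat metric when
$\ve\geq1$. The lapse is $\cN=e^{\ve t}(-G^{00})^{-1/2}$. In an
orthonormal frame of $g$, (\ref{Gc}) shows that the second fundamental
form $K$ and the spatial gradient of the lapse satisfy
\begin{equation}
 \cN K_{ab}=\delta_{ab}+O(\cE),\qquad |{\rm grad}\,\cN|=O(\cE)
\end{equation}
uniformly. This is the claim about the shear.

Let a causal geodesic have energy $\epsilon$ and spatial momentum $q$
relative to the slices, so that $|q|\leq\epsilon$. Then
\[
 \frac{d\ln\epsilon}{dt}=-\frac{\cN K(q,q)}{\epsilon^2}
   -\frac{d\cN(q)}{\epsilon}\lesssim\cE .
\]
Hence $\epsilon$ is bounded, and the affine length
$\int\cN\,dt/\epsilon$ is infinite.

\head{End of the proof.}
Take a slice $u=u_0$ of (\ref{sol}) and put $t_0=-\sigma(u_0)/\ve$. To
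Cauchy data on it we assign $z=0$, which means zero shift and lapse
$e^{-\sigma}$. For the exact solution, $s=0$,
$H=e^{2\sigma/\ve}\sum a_i^2g^i$ and $\partial_t=-\mu f\partial_u$ on this
slice. As $u_0\to0$ we get
\[
 t_0\to\infty,\quad H\to\gamma_*,\quad \partial_t\ln a_i\to1,\quad
 \dot s\to0,\quad \dot\chi\to0,
\]
and $\dot G_{0M}\to0$ by (\ref{gauge}).

Subtract the constant $\chi(u_0)$ from $\chi$. For $\ve\geq1$ take
$\gamma(t_0)=H$, so that $\Phi(t_0)=0$ and the terms of $\cE$ containing
$\omega$ vanish. Then, for every $\ve$, the hypothesis of the lemma holds
strictly once $u_0$ is small. Fix such a $u_0$. The hypothesis also holds
for all nearby data, with $p(t_0)$ determined from $\Pi h=0$ by the
implicit function theorem. This proves the statements about the future.

For $C<0$ the substitution $u\to\pi/\sqrt{|C|}-u$ preserves the form
(\ref{sol}), so the same argument applies at the other end. Cauchy
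stability controls the compact slab between the two slices. The three
pieces form a causally geodesically complete development, which is
therefore maximal. Theorem 2 is proved.

\medskip
There are many inhomogeneous data to which the theorem applies. For
example, change the normal derivative of $\vec\varphi$ by an arbitrary
small function. Then restore the Hamiltonian constraint pointwise by
rescaling the normal derivative of $\vec\psi$, which is non-zero by
(\ref{charge}). The momentum constraint is unaffected.

\section{The role of phantom waves}

Here we show that stable non-singularity fails if either of the conditions
$\vec\lambda^2<\lambda_*^2$ and $C<0$ is dropped.

\head{Theorem 3.} {\it Let $M_1$ be a circle, and let there be at least
one phantom field. Suppose that a solution (\ref{sol}) satisfies either
\[
 {\rm (a)}\ \ \vec\lambda^2\geq\lambda_*^2,\qquad\mbox{or}\qquad
 {\rm (b)}\ \ C>0,\ \ \alpha_0>\max(0,\alpha_1).
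\]
Then its data on some slice are a $C^\infty$ limit of data whose maximal
globally hyperbolic developments are singular. On one side of the slice,
all timelike curves in such a development have bounded length.}

\medskip
The proof uses areal time and a corrected energy of the kind employed for
Gowdy metrics in \cite{R3}. The notation is independent of Section 3.

\head{Reduction.}
Let $x\in\mathbb R/2\pi\mathbb Z$ be the coordinate on $M_1$. Consider
fields that depend on $(T,x)$, with
\begin{equation}\label{areal}
 g=\cN^2(-dT^2+w^{-2}dx^2)+\sum_{i\geq2}e^{2T+2\beta_i}g^i,\qquad
 \sum_{i\geq2}d_i\beta_i=0 .
\end{equation}
Put $s=\sigma+\ve T$, $y=U\cN^2$, $\xi=(\beta,s,\chi)$ and
\[
 q(\xi)=\frac{s^2}{\ve}
  +\frac1{d-1}\Big(\sum_{i\geq2}d_i\beta_i^2+\chi\cdot\chi\Big)
  =|\xi_+|^2-|\xi_-|^2 ,
\]
where $\xi_-=\vec\psi/\sqrt{d-1}$. A dot is now $\partial_T$ and a prime
is $w\partial_x$.

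The Ricci equations along $M_i$, $i\geq2$, are $\Box(T+\beta_i)=-U$.
Together with the scalar equations they give $\Box T=-U$ and $\Box\xi=0$,
that is,
\begin{equation}\label{a1}
 \dot w=(d-1-y)w,\qquad \ddot\xi+y\dot\xi=\xi'' .
\end{equation}
Contracting the Ricci equation twice with either null vector
$k=\partial_T\pm w\partial_x$ gives
$k\ln\cN^2-\dot w/w=1+\ve-2ks+q(k\xi)$. Equivalently,
\begin{equation}\label{a2}
 \dot y=y\,[\mu-y+q(\dot\xi)+q(\xi')],\qquad y'=2y\,q(\dot\xi,\xi') .
\end{equation}

These are all the field equations. The only possible remaining defect in
the Ricci equation is a function $F$ times the $(T,x)$ part of $g$, and
the Bianchi identity gives $F\,dT=0$. The last equation in (\ref{a2})
propagates, since $\mathcal C=\partial_x\ln y-2q(\dot\xi,\partial_x\xi)$
obeys $\dot{\mathcal C}=-y\,\mathcal C$.

The evolution equations form a first-order diagonal hyperbolic system,
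because
\[
 (\partial_T\mp w\partial_x)(\dot\xi\pm\xi')
   =-y\dot\xi\pm(d-1-y)\xi' .
\]
A smooth solution continues as long as $y$ is bounded. Indeed, on a finite
interval this equation then bounds $\dot\xi\pm\xi'$. Equations (\ref{a1})
and (\ref{a2}) bound $\ln w$, $\ln y$ and their $x$-derivatives. The
differentiated equation bounds $\partial_x(\dot\xi\pm\xi')$.

\head{The perturbation.}
We use the end $u\to0$ in case (a) and the end $u\to\infty$ in case (b).
Near this end (\ref{sol}) has the form (\ref{areal}), with
$(d-1)T=\ln(v/a_1)\to\infty$ and $y=1/(\mu f^2T_u^2)$. In case (a),
$y\to y_\infty=\mu$, $\dot\xi\to0$ and $\dot\sigma\to-\ve$. In case (b),
$y\to y_\infty=0$ exponentially, $\dot\xi$ converges, and
$\dot\sigma\to-(d-1)(\alpha_0+\sqrt C)/(\alpha_0-\alpha_1)<0$. In both
cases
\begin{equation}\label{yinf}
 2y_\infty\leq d-1 ,
\end{equation}
which in case (a) is exactly the condition $\ve\geq D/2$. In particular,
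$w\to\infty$.

Let $\ell=\int dx/w$. For small $\delta$ choose $T_0$ so that the exact
solution has $y\leq y_\infty+\delta$ and $\ell\leq\delta$ for $T\geq T_0$,
with $\dot\sigma$ within $\delta$ of its limit. At $T_0$ keep $w$ and
$\dot\xi$, and add $\varsigma\,{\bf e}\cos x$ to $\xi$. Here ${\bf e}$ is
a unit vector in the space of $\xi_-$, and $\varsigma\neq0$ is arbitrarily
small. We solve the constraint by taking
$y={\rm const}\cdot\exp(2\varsigma\,q(\dot\xi,{\bf e})\cos x)$, with the
mean of $y$ unchanged.

\head{Averaged equations.}
Write $\av F=\ell^{-1}\int F\,dx/w$, $\tilde F=F-\av F$ and
\[
 Y=\av y,\quad P=\av{\dot\xi},\quad p=\dot\xi-P,\quad
 X_\pm=\av{|p_\pm|^2+|\xi_\pm'|^2},\quad J_\pm=\av{p_\pm\tilde\xi_\pm}.
\]
Let $X=X_++X_-$. Initially $X_+=0$, and $X_->0$ is as small as we wish.
We have $|\tilde\xi_\pm|\leq\ell\sqrt{X_\pm}$ and
$|J_\pm|\leq\ell X_\pm$.

From (\ref{a1}), $\partial_T\av F=\av{\dot F}+\av{\tilde yF}$. Integrating
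by parts, we find
\begin{align}
 \dot\ell&=(Y-d+1)\ell,\qquad \dot P=-YP,\label{m1}\\
 \dot X_\pm&=-2YX_\pm+2(d-1)\av{|\xi_\pm'|^2}
   -\av{\tilde y\,(|p_\pm|^2+|\xi_\pm'|^2+2P_\pm p_\pm)},\label{m2}\\
 \dot J_\pm&=\av{|p_\pm|^2-|\xi_\pm'|^2}-YJ_\pm
   -P_\pm\av{\tilde y\,\tilde\xi_\pm},\label{m3}\\
 \dot Y&=Y[\mu-Y+q(P)+X_+-X_-]
   +\av{\tilde y\,(q(p)+q(\xi')+2q(P,p))}.\label{m4}
\end{align}
In particular $|P|$ does not increase. Consider an interval on which
\begin{equation}\label{boot2}
 X>0,\qquad X_+\leq X/4,\qquad \ell\leq2\delta,\qquad \ell X\leq\delta .
\end{equation}
The constraint in (\ref{a2}) bounds the oscillation of $\ln y$ by a
multiple of $\ell(X+\sqrt X)$. Therefore
\begin{equation}\label{osc}
 |\tilde y|\lesssim Y\ell\,(X+\sqrt X)\lesssim\delta Y ,
\end{equation}
and every term with $\tilde y$ in (\ref{m2})--(\ref{m4}) is
$O(Y\ell(1+X)X)$. The implied constants do not depend on $\delta$ or
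$\varsigma$. It follows that
\begin{equation}\label{Y}
 \dot Y\leq Y\,[\mu-Y+q(P)-X/4].
\end{equation}

Put $I=\int_{T_0}^TY\,dT$. Then $P=P_0e^{-I}$ and
$dY/dI\leq\mu-Y+q(P_0)e^{-2I}$. The exact solution, as a function
$y_{\rm ex}(I)$ of its own variable $I\in[0,I_\infty)$, obeys the
corresponding equality with the same initial value. Hence
\begin{equation}\label{comp}
 0<Y\leq y_{\rm ex}(I)\leq y_\infty+\delta,\qquad I<I_\infty .
\end{equation}
Here $I_\infty=\infty$ in case (a). In case (b), $I_\infty$ is finite and
cannot be reached, since $y_{\rm ex}\to0$ there. Now (\ref{yinf}) and
(\ref{m1}) give $\ell\leq\delta e^{-(T-T_0)/4}$.

Define $\hat X_\pm=X_\pm+(d-1)J_\pm=(1+O(\ell))X_\pm$ and
$\hat X=\hat X_++\hat X_-$. By (\ref{m2}) and (\ref{m3}),
\begin{equation}\label{Xhat}
 \partial_T\hat X_\pm=(d-1-2Y)\hat X_\pm+O(\ell+Y\ell X)\,X .
\end{equation}
So $\partial_T\ln(\ell\hat X)\leq-Y/2+O(\ell)$, and consequently
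\[
 \ell X+\int_{T_0}^TY\ell X\,dT\lesssim(\ell X)(T_0).
\]
The integral of $\ell+Y\ell X$ is thus $O(\delta)$. By (\ref{Xhat}) the
same is true of $\hat X_+/\hat X$, and
\begin{equation}\label{low}
 X\geq\tfrac12X(T_0)\exp\int_{T_0}^T(d-1-2Y)\,dT .
\end{equation}
For small $\delta$, and then small $\varsigma$, this improves all the
inequalities (\ref{boot2}). Since $y$ is bounded, the solution exists and
satisfies them for all $T\geq T_0$.

\head{Formation of the singularity.}
We claim that $X$ grows at least exponentially. If $I$ stays bounded, this
is (\ref{low}). Otherwise we are in case (a) and $P\to0$. The linear
equation for $y_{\rm ex}$ gives $Y\leq\mu+O(e^{-I})$, so
\[
 \int(Y-\mu)_+\,dT\leq\mu^{-1}\int(Y-\mu)_+\,dI<\infty .
\]
Since $d-1\geq2\mu$, (\ref{low}) shows that $X$ has a positive lower
bound. Then (\ref{Y}) gives $\limsup Y<\mu$, and (\ref{low}) gives
exponential growth. This argument includes the critical case
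$\vec\lambda^2=\lambda_*^2$.

By (\ref{osc}) and (\ref{Y}) there are $k_1,k_2>0$ such that, for large
$T$,
\begin{equation}
 \max_x y\leq\exp(-k_1e^{k_2T}).
\end{equation}
Next, $\partial_T\av\xi=P+\av{\tilde y\,\tilde\xi}=P+O(\delta)$ and
$\tilde\xi=O(\delta)$. By (\ref{comp}), $P$ takes only values that it
takes on the exact solution for $T\geq T_0$. So $\sigma\to-\infty$
uniformly in $x$, at a rate linear in $T$. Since
$\cN^2=ye^{-2\sigma}/\mu$, we conclude that
\begin{equation}
 \int_{T_0}^\infty\max_x\cN\,dT<\infty .
\end{equation}
This integral bounds the length of every timelike curve in the region
$T\geq T_0$. No development extends this region, because
$\sigma\to-\infty$ along any timelike curve that would leave it. Theorem 3
is proved.

\head{Corollary.} {\it Let all $M_i$ be circles, and let there be at least
one phantom field. A solution (\ref{sol}) is stably non-singular if and
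only if
\begin{equation}\label{final}
 \vec\lambda^2<\frac{D}{2(D-2)}\qquad\mbox{and}\qquad
 \vec c_\psi^{\;2}>\vec c_\varphi^{\;2}+\sum_i(c^i)^2-(c^0)^2 .
\end{equation}}

Indeed, the second inequality means $C<0$, and for $C<0$ the claim follows
from Theorems 2 and 3(a). Let $C\geq0$ and let the solution be
non-singular. By Theorem 1 it belongs to $(A_+)$ or $(A_0)$. If $C>0$ and
$\alpha_0>0$, Theorem 3(b) applies to the circle with the smallest
$\alpha_i$.

In the remaining cases $C=0$ or $\alpha_0=0$, and $\vec c_\psi\neq0$ by
(\ref{charge}). A slight decrease of $|\vec c_\psi|$ increases $C$. It
leads either to the case just treated or to a singular solution with
$\alpha_0<0$. Stable non-singularity is an open condition, so it fails in
these cases too.

\section{Conclusions}

We have replaced the synchronous-time criterion of \cite{AIM} by a
necessary and sufficient condition for causal geodesic completeness, and
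we have found the coupling at which completeness ceases to be stable. For
$\vec\lambda^2<D/(2(D-2))$, and with the factor spaces of Theorem 2, each
solution of class $(B)$ lies in an open set of non-singular solutions that
isotropize at both ends. For all larger couplings in the model, and at the
critical one, a weak phantom wave along a circle ends the evolution in
finite proper time. On a torus, (\ref{final}) is the complete answer for
the family (\ref{sol}).

The future part of Theorem 2 needs no phantom field. It gives nonlinear
stability of power-law expansion for every $\nu>2/D$ and every $D\geq3$,
on tori and on products with special holonomy factors. For $D=4$ this
range contains those of \cite{R1} and \cite{B}, together with $\nu=1$ and
$1/2<\nu\leq2/3$.

The proofs use compactness of $\Sigma$. The instability also uses a circle
factor and a phantom field, and we make no claim for $\nu\leq2/D$ when
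either is absent.

\end{document}
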